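\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,cite}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]
\newcommand{\ff}{\mathbb F}
\newcommand{\cC}{\mathscr C}

\begin{document}

\title{Convolutional codes with a maximum distance profile by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\neq 2k$, Chen used skew polynomials to construct $(n,k)$ convolutional codes of degree $\delta=\min\{k,n-k\}$ with a maximum distance profile over a field of size $\Theta(n^{2\delta})$. We give a short proof of this result for the same codes. It rests on the Vandermonde determinant and on the fact that a nonzero polynomial has no more roots than its degree. The same proof gives the field size $\Theta(n^{\delta})$ obtained in later work.
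\end{abstract}

\section{Introduction}

The column distances of a convolutional code determine how many erasures it can correct within a given delay. Codes whose column distances meet the Singleton-type bound for as long as their parameters allow are said to have a maximum distance profile (MDP). The first explicit MDP codes \cite{GRS,ANP,ANNR} needed very large fields.

Chen \cite{Chen22} lowered the field size for codes of degree $\delta=\min\{k,n-k\}$. His main theorem states that, for $n>2k$ and every prime power $q\geq n$, a certain pair of skew Vandermonde matrices generates an $(n,k,k)$ unit memory MDP code over $\ff_{q^{2k}}$. The proof reduces the MDP property to the nonvanishing of minors by results of \cite{GRS,AL}. It then treats the minors by cases, using the theory of Lam and Leroy \cite{LL} on the roots of a skew polynomial in several conjugacy classes.

Later papers changed the codes. The extension degree was lowered from $2k$ to $k$ by Luo, Cao, Ezerman and Ling \cite{LCEL}, who introduced a family of matrices combining Vandermonde and Moore matrices,\footnote{Our account of \cite{LCEL} relies on its abstract and on the descriptions in \cite{Chen23,SQF}.} and by Chen \cite{Chen23}, again with skew polynomials. Shi, Qiu and Fang \cite{SQF} reached $\lceil k/2\rceil$ for odd $q\geq 2n-1$, using a character sum, Frobenius identities in a quotient algebra and a norm argument. The construction of Dang \emph{et al.}\ \cite{DLMSS} has an elementary analysis, but its extension degree is about $\delta^2/4$, so it does not give the field size of \cite{Chen22}.

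In this paper we prove Chen's theorem, for his own codes, by one count. The zero entries of a truncated codeword correspond to solutions of a single equation $f(x)+\eta h(y)=0$. These solutions form an $\ff_q$-vector space with at most $q^{2k-1}$ elements, whereas $2k$ zero entries would give $2k$ linearly independent solutions. The argument needs no skew polynomials, no criterion in terms of minors, no elimination and no case distinction. It works at once for every extension degree from $k$ to $2k$.

The ingredients have precedents. Counting the roots of a linearized polynomial is the classical argument for Gabidulin codes \cite{Gab}. The link between evaluations of skew and linearized polynomials is developed in \cite{LMK}, and it is observed in \cite{BM} that the roots of a skew polynomial become conjugate in an extension field; our element $\eta$ is an instance of this. For extension degrees below $2k$ we borrow the ``concatenated independence'' of evaluation points used in \cite{LCEL,Chen23}. Our contribution is to treat both blocks of the codeword by one equation and one count.

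Section~\ref{sec:pre} fixes the terminology, Section~\ref{sec:con} contains the construction and the proof, and Section~\ref{sec:rem} closes with some comments.

\section{Preliminaries}\label{sec:pre}

\subsection{Convolutional codes}

Let $\ff$ be a finite field. An $(n,k)$ \emph{convolutional code} $\cC$ is the $\ff[D]$-module spanned by the rows of a $k\times n$ polynomial matrix $G(D)=\sum_i G_iD^i$ of rank $k$. This generator matrix is \emph{basic} if it has a polynomial right inverse. The \emph{degree} $\delta$ of $\cC$ is the largest degree of a $k\times k$ minor of $G(D)$, and we then speak of an $(n,k,\delta)$ code. The code has \emph{unit memory} if one can take $G(D)=G_0+G_1D$ with $G_1$ of rank $k$.

Suppose $G_0$ has rank $k$. The \emph{$j$th column distance} $d_j^c$ is the least total Hamming weight of the coefficients of $D^0,\ldots,D^j$ in $u(D)G(D)$, over all $u(D)\in\ff[D]^k$ with $u(0)\neq0$. In particular,
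\begin{equation}\label{eq:d1}
d_1^c=\min\{\mathrm{wt}(fG_0,\ fG_1+hG_0)\mid f,h\in\ff^k,\ f\neq0\}.
\end{equation}
One always has the Singleton-type bound $d_j^c\leq(n-k)(j+1)+1$; see \cite{GRS}.

\begin{definition}
An $(n,k,\delta)$ code is MDP if $d_L^c=(n-k)(L+1)+1$, where $L=\lfloor\delta/k\rfloor+\lfloor\delta/(n-k)\rfloor$.
\end{definition}

The standard duality theorem below is used only in Corollary~\ref{cor:all}, to pass to rates above $1/2$.

\begin{theorem}[\cite{GRS}]\label{thm:dual}
If a basic matrix $G(D)$ generates an $(n,k,\delta)$ MDP code, then $\{v(D)\in\ff[D]^n\mid G(D)v(D)^T=0\}$ is an $(n,n-k,\delta)$ MDP code.
\end{theorem}

\subsection{Linearized polynomials}

Let $\overline{\ff}$ be an algebraic closure of $\ff_{q^t}$. With a vector $f=(f_0,\ldots,f_{k-1})\in\ff_{q^t}^k$ we associate the ordinary polynomial
\[
f(x)=f_0x+f_1x^q+\cdots+f_{k-1}x^{q^{k-1}}.
\]
It defines an $\ff_q$-linear map on $\overline{\ff}$, since $x\mapsto x^q$ does. If $f\neq0$, then $f(x)$ is nonconstant of degree at most $q^{k-1}$, so it takes each value at most $q^{k-1}$ times.

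\section{Construction}\label{sec:con}

We state the construction for a general extension degree $t$.

\begin{construction}\label{con}
Let $k\geq1$, $n>2k$ and $k\leq t\leq2k$, and let $q\geq n$ be a prime power. Choose a primitive element $\gamma$ of $\ff_{q^t}$, a basis $e_0,\ldots,e_{t-1}$ of $\ff_{q^t}$ over $\ff_q$, and distinct $\lambda_1,\ldots,\lambda_n\in\ff_q$. With the convention $0^0=1$, put
\begin{equation}\label{eq:points}
\alpha_j=\sum_{i=0}^{k-1}\lambda_j^{i}\,e_i,\qquad
\beta_j=\sum_{i=0}^{t-1}\lambda_j^{2k-t+i}\,e_i,\qquad j=1,\ldots,n.
\end{equation}
The code $\cC$ over $\ff_{q^t}$ is generated by $G(D)=G_0+G_1D$, where
\begin{equation}\label{eq:G}
G_0=\Big(\alpha_j^{q^i}\Big)_{0\leq i<k,\ 1\leq j\leq n},\qquad
G_1=\Big(\gamma^{\frac{q^i-1}{q-1}}\beta_j^{q^i}\Big)_{0\leq i<k,\ 1\leq j\leq n}.
\end{equation}
\end{construction}

For $t=2k$ this is exactly the construction of \cite{Chen22}. The entries are written there as $N_i({}^{\alpha_j}1)\alpha_j$ and $N_i({}^{\beta_j}\gamma)\beta_j$, where $N_i(a)=a^{(q^i-1)/(q-1)}$ and ${}^{\beta}a=\beta^{q-1}a$, and these expand to \eqref{eq:G}.

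The next proposition is the count announced in the introduction.

\begin{proposition}\label{prop:zeros}
Let $f,h\in\ff_{q^t}^k$ with $f\neq0$. Then $fG_0$ has fewer than $k$ zero entries, and $(fG_0,\ fG_1+hG_0)$ has fewer than $2k$ zero entries.
\end{proposition}

\begin{proof}
Choose $\eta\in\overline{\ff}$ with $\eta^{q-1}=\gamma$. Then $\eta\notin\ff_{q^t}$, because $q>2$ and so $\gamma$ is not a $(q-1)$th power in $\ff_{q^t}$. Let $V$ be the $\ff_q$-span of $e_0,\ldots,e_{k-1}$, and consider the $\ff_q$-vector space
\[
Z=\{(x,y)\in\overline{\ff}\times V\mid f(x)+\eta h(y)=0\}.
\]
For each of the $q^k$ values of $y$ there are at most $q^{k-1}$ values of $x$. Hence $\dim Z<2k$, and the subspace of $Z$ on which $y=0$ has dimension less than $k$.

The $j$th entry of $fG_0$ is $f(\alpha_j)$. Since $\eta^{q^i}=\eta\gamma^{(q^i-1)/(q-1)}$, the $j$th entry of $fG_1+hG_0$, multiplied by $\eta$, is $f(\eta\beta_j)+\eta h(\alpha_j)$. So these entries vanish precisely when, respectively,
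\[
P_j=(\alpha_j,0)\in Z\qquad\text{and}\qquad Q_j=(\eta\beta_j,\alpha_j)\in Z.
\]

Any $k$ of the $P_j$ together with any $2k$ of the $Q_j$ are linearly independent over $\ff_q$. Indeed, as $\eta\notin\ff_{q^t}$, a relation $\sum a_jP_j+\sum b_jQ_j=0$ among them splits into $\sum a_j\alpha_j=\sum b_j\alpha_j=\sum b_j\beta_j=0$. By \eqref{eq:points} and $2k-t\leq k$, this says that
\[
\sum a_j\lambda_j^i=0\quad(0\leq i<k),\qquad \sum b_j\lambda_j^i=0\quad(0\leq i<2k).
\]
Both are square Vandermonde systems, so all $a_j$ and $b_j$ are zero.

The $P_j$ have $y=0$, so fewer than $k$ of them lie in $Z$. Any $2k$ points $P_j,Q_j$ lying in $Z$ would therefore be linearly independent, which contradicts $\dim Z<2k$.
\end{proof}

It remains to read off the parameters. The case $t=2k$ of the following statement is the main theorem of \cite{Chen22}.

\begin{theorem}\label{thm:main}
The code $\cC$ of Construction~\ref{con} is an $(n,k,\delta=k)$ unit memory MDP convolutional code over $\ff_{q^t}$, and $G(D)$ is basic.
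\end{theorem}

\begin{proof}
Suppose $fG_1+hG_0=0$. This vector has $n>2k$ zero entries, so $f=0$ by Proposition~\ref{prop:zeros}. Then $hG_0=0$, and the first assertion of the proposition, applied to $h$, gives $h=0$. Thus the $2k$ rows of $G_0$ and $G_1$ are linearly independent.

Consequently, some constant matrix $R$ satisfies $G_0R=I$ and $G_1R=0$, so $G(D)$ is basic. Also $G_1$ has rank $k$, so $\cC$ has unit memory. Each $k\times k$ minor of $G(D)$ has degree at most $k$, and its coefficient of $D^k$ is the corresponding minor of $G_1$. Hence $\delta=k$, and $L=1$ since $k<n-k$. Finally, \eqref{eq:d1} and Proposition~\ref{prop:zeros} give $d_1^c\geq 2(n-k)+1$, which meets the Singleton-type bound.
\end{proof}

Duality now covers all rates other than $1/2$.

\begin{corollary}\label{cor:all}
Let $0<k<n$, $n\neq2k$ and $\delta=\min\{k,n-k\}$. For every prime power $q\geq n$ and every $t$ with $\delta\leq t\leq2\delta$, there is an explicit $(n,k,\delta)$ MDP convolutional code over $\ff_{q^t}$.
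\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives an $(n,\delta,\delta)$ MDP code with a basic generator matrix. By Theorem~\ref{thm:dual}, its dual is an $(n,n-\delta,\delta)$ MDP code. One of these two codes has dimension $k$.
\end{proof}

Take $q$ to be the least power of two with $q\geq n$. For fixed $\delta$, the choice $t=2\delta$ gives the field size $\Theta(n^{2\delta})$ of \cite{Chen22},\footnote{Two corollaries in \cite{Chen22} are worded for $\delta=k$ and for $\delta=n-k$ assuming only $n\neq2k$. Their proofs give $\delta=\min\{k,n-k\}$, the form in which the result is summarized in the last section of that paper. The larger value of $\delta$ has $L\geq2$, and we make no claim about it.} and $t=\delta$ gives the size $\Theta(n^{\delta})$ of \cite{Chen23}. In the latter case the field has fewer than $(2n)^\delta\leq n^{2\delta}$ elements, whether or not $\delta$ is fixed.

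\section{Concluding remarks}\label{sec:rem}

Table~\ref{tab} lists the constructions discussed above. Our proof covers the codes of \cite{Chen22} and the extension degree of \cite{LCEL,Chen23}. It does not reach the smaller fields of \cite{SQF}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Extension degree & Method & Reference\\
\hline\hline
$2\delta$ & skew polynomials & \cite{Chen22}\\
$\delta$ & Vandermonde--Moore matrices & \cite{LCEL}\\
$\delta$ & skew polynomials & \cite{Chen23}\\
$\lceil(\delta^2-1)/4\rceil+1$ & degrees of minors & \cite{DLMSS}\\
$\lceil\delta/2\rceil$ & Frobenius identities and norms & \cite{SQF}\\
\hline
any $t$ with $\delta\leq t\leq2\delta$ & counting roots & Corollary~\ref{cor:all}\\
\hline
\end{tabular}
\caption{MDP codes with $\delta=\min\{k,n-k\}$ over extensions of a field of size $O(n)$.}
\label{tab}
\end{table}

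The element $\eta$ serves only to move the $\beta_j$ into a subspace that meets $V$ trivially. If one wants the parameters of \cite{Chen22} but not its particular code, even this step can be dropped. Take $t=2k$, $\beta_j=\sum_{i=k}^{2k-1}\lambda_j^ie_i$ and $G_1=(\beta_j^{q^i})$. With $\eta=1$, a relation among the $P_j$ and $Q_j$ splits into the same two Vandermonde systems, and the rest of the proof is unchanged.

It would be interesting to know whether a count of this kind can reach the extension degree $\lceil\delta/2\rceil$, or give small fields when $L\geq2$.

\end{document}
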